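\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{problem}[theor]{Problem}
\newtheorem{definition}[theor]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\smin}{s_{\min}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{Well-invertible column subsets of sparse matrices:\\ the sharp sparsity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a $k\times n$ matrix whose columns have at most $d$ nonzero entries and Euclidean norm at most one. Huang, Rudelson and Tikhomirov proved that if $d=O(1)$, $n/k\to\infty$, and few pairs of columns overlap in two or more rows, then almost every submatrix formed by $\lfloor\varepsilon k\rfloor$ columns has smallest singular value $o(1)$. They conjectured that the overlap assumption is unnecessary. We prove this conjecture. For $n\ge k^{1+\gamma}$ we show, again with no assumption on the supports, that the conclusion persists for all $d=o(\sqrt{\log k})$. This range is optimal, and our bound on the singular value is attained up to a constant factor by random matrices whenever $d\gg(\log k)^{1/3}$.

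As a consequence, in large ambient dimension every oblivious subspace injection with embedding dimension $O(r)$ and constant injectivity has row sparsity $\Omega(\sqrt{\log r})$. This matches the upper bound of Beretta, Bombari, Glasgow, Meyer, Shin and Woodruff, and removes both the overlap condition and the $\log\log r$ loss from their lower bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: oblivious subspace injections}

Many sketching algorithms only require that the sketch does not shrink the vectors of a given subspace too much. Cama\~no, Epperly, Meyer and Tropp \cite{CEMT} formalized this requirement as follows.

\begin{definition}[Oblivious subspace injection]
Let $r\le k\le n$ and $\alpha\in(0,1]$. A random $n\times k$ matrix $S$ is an \emph{$(r,\alpha)$-OSI} if $\Exp SS^\top=I$ and every $r$-dimensional subspace $V\subset\R^n$ satisfies
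\[
\Prob\big(\|S^\top x\|_2^2\ge\alpha\|x\|_2^2\ \text{ for all }x\in V\big)\ge 9/10 .
\]
\end{definition}

The cost of applying $S$ is proportional to the number $\zeta$ of nonzero entries per row. A standard example is \emph{SparseStack}: the columns are split into $\zeta$ equal blocks, and each row receives, independently in each block, one entry $\pm1/\sqrt\zeta$ with uniform sign and position.

\begin{problem}[Optimal sparsity]\label{prob:main}
What is the least row sparsity of an $(r,\alpha)$-OSI with $k=O(r)$ and constant $\alpha$?
\end{problem}

For two-sided embeddings the answer lies between $\log r/\log\log r$ \cite{NN} and $\log r$ \cite{Heidary}. For injections, Tropp \cite{Tropp} showed that $\zeta=O(\log r)$ suffices, and it was conjectured in \cite{CEMT} that $\zeta=O(1)$ does. Huang, Rudelson and Tikhomirov \cite{HRT} disproved that conjecture. Beretta, Bombari, Glasgow, Meyer, Shin and Woodruff \cite[Theorem~1.1]{BBGMSW} then proved that, for a universal $\alpha>0$, SparseStack is an $(r,\alpha)$-OSI with suitable $k=O(r)$ and $\zeta=O(\sqrt{\log r})$.

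The lower bounds in these two papers restrict the supports. Define the \emph{overlap parameter} $\eta(M)$ of a $k\times n$ matrix $M$ so that exactly $\eta(M)n^2/k$ unordered pairs of columns have supports sharing at least two rows. The result of \cite{HRT} requires $\eta(S^\top)=o(1)$. The best previous lower bound \cite[Theorem~1.3]{BBGMSW} is
\[
\zeta=\Omega\Big(\sqrt{\log r/\log\log r}\Big),\quad\text{provided }\eta(S^\top)=O\big((\log\log r/\log r)^3\big)\text{ and }n=\Omega(r\log^3r).
\]
We show that the answer to Problem~\ref{prob:main} is $\Theta(\sqrt{\log r})$, with no restriction on the supports. As in \cite{HRT}, this follows from a statement about deterministic matrices.

\subsection{Well-invertible column subsets}

For $\Omega\subset[n]$, let $M_\Omega$ be the submatrix of $M$ with columns in $\Omega$, and let $\smin(M_\Omega)=\min_{\|v\|_2=1}\|M_\Omega v\|_2$. This quantity can only decrease when $\Omega$ grows. The restricted invertibility theorem of Bourgain and Tzafriri \cite{BT} and its extensions produce large sets $\Omega$ for which it is bounded below. By \cite[Theorem~1.3]{HRT}, such sets of size proportional to $k$ are rare if $n/k\to\infty$, the average column support and the average magnitude of a nonzero entry are $O(1)$, and $\eta(M)=o(1)$. Our main result is the following non-asymptotic bound. Throughout, $c$ and $C$ denote positive universal constants.

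\begin{theor}[Main result]\label{thm:main}
Let $r\le k\le n$ and $d$ be positive integers, let $\delta\in(0,1/2]$, and put $L=\log(k/(\delta r))$. Let $M$ be a real $k\times n$ matrix, at least half of whose columns have at most $d$ nonzero entries and Euclidean norm at most one. Assume that
\begin{equation}\label{eq:main}
d^2L\le c\,\delta^2\log r,
\end{equation}
and that at least one of the following holds:
\[
\text{\rm(a)}\quad d\log(2d)\,L\le c\log\frac nk;
\qquad\qquad
\text{\rm(b)}\quad \frac kn+\eta(M)\le \frac{c\,\delta^8r}{d^2k}.
\]
Then a uniformly random $r$-element set $\Omega\subset[n]$ satisfies
$\Prob\big(\smin(M_\Omega)\le\delta\big)\ge1-C/\sqrt r$.
\end{theor}

Case (a) is the principal one, and it says nothing about overlaps. Case (b) is included so that the theorem also covers the small aspect ratios treated in \cite{BBGMSW}. To state the consequences, put
\[
\varphi(d,k):=\min\bigg\{1,\ d\,\sqrt{\frac{\log(2+d^{-2}\log k)}{\log k}}\bigg\}.
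\]

\begin{cor}[No overlap assumption]\label{cor:asymp}
Fix $\varepsilon\in(0,1]$. Let $M^{(k)}$ be $k\times n_k$ matrices with average column norm $O(1)$ and average column support size at most $d_k$, where $d_k\ge1$. Let $\Omega_k$ be a uniform $\lfloor\varepsilon k\rfloor$-subset of $[n_k]$. Each of the following holds with probability $1-o(1)$.
\begin{enumerate}
\item If $d_k=o(\sqrt{\log k})$ and $d_k\log(2d_k)=o(\log(n_k/k))$, then $\smin(M^{(k)}_{\Omega_k})=o(1)$.
\item If $n_k\ge k^{1+\gamma}$ for a fixed $\gamma>0$, then $\smin(M^{(k)}_{\Omega_k})=O(\varphi(d_k,k))$.
\end{enumerate}
\end{cor}

For bounded $d_k$, part (1) only asks that $n_k/k\to\infty$. The support and magnitude assumptions of \cite{HRT} imply that the average column norm is $O(1)$. So part (1) removes the overlap assumption from their main theorem and proves \cite[Conjecture~7.1]{HRT}.

\begin{cor}[Optimal sparsity of an OSI]\label{cor:osi}
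Let $S$ be an $n\times k$ $(r,\alpha)$-OSI whose expected number of nonzero entries is at most $\zeta n$, where $\zeta\ge1$. Put $L'=\log(2k/(\alpha r))$. Then
\begin{equation}\label{eq:osi}
\zeta^2L'\ge c\,\alpha\log r\qquad\text{or}\qquad \zeta\log(2\zeta)\,L'\ge c\log(n/k).
\end{equation}
In particular, if $\alpha$ is fixed, $k=O(r)$ and $n\ge k\exp(\sqrt{\log r}\,\log\log r)$, then $\zeta=\Omega(\sqrt{\log r})$. The condition on $n$ can be relaxed to $n\ge k\log r$ if $\eta(S^\top)\le1/\log r$ with probability at least $9/10$.
\end{cor}

Our last result shows that Corollary~\ref{cor:asymp}(2) is sharp. In the \emph{combinatorial model}, a column has a uniformly random support of size $d$ and independent uniform entries $\pm1/\sqrt d$ on it.

\begin{theor}[Sharpness]\label{thm:sharp}
Fix $\varepsilon\in(0,1)$, and let $d=d_k\le k$ satisfy $d^3/\log k\to\infty$. Let $X$ be a $k\times\lfloor\varepsilon k\rfloor$ matrix with independent columns from the combinatorial model, or the transpose of a SparseStack matrix with sparsity $d$. Then, with probability $1-o(1)$,
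\[
c_\varepsilon\,\varphi(d,k)\le\smin(X)\le C_\varepsilon\,\varphi(d,k).
\]
If $d/\sqrt{\log k}\to\infty$, then $\smin(X)\ge1-\sqrt\varepsilon-o(1)$ with probability $1-o(1)$.
\end{theor}

Together with Corollary~\ref{cor:asymp}, this answers \cite[Problem~7.2]{HRT}: in the combinatorial model, $\smin(X)=\Omega(1)$ with high probability if and only if $d=\Omega(\sqrt{\log k})$.

\subsection{Technical overview}

The following discussion is informal.

\subsubsection{The obstruction pattern}
We start from the test vector of \cite{HRT}. Take a root column, and for each of its $d$ rows subtract a signed average of $m$ other columns passing through that row. If these helper columns are otherwise disjoint, the result has squared norm about $d/m$. One therefore needs $m\approx d/\delta^2$, and $d^2/\delta^2$ helpers in total. A given root finds them in the sample with probability about $\exp(-Cd^2L/\delta^2)$, which explains \eqref{eq:main}.

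When overlaps are common, the columns through one row tend to share other rows. Their remaining entries then do not average out, and the construction fails.

\subsubsection{Bundles}
We replace single rows by whole patterns of entries. After rounding, we repeatedly remove the largest pattern that is common to sufficiently many columns. The columns from which it is removed form a \emph{bundle}. A pattern of size $t$ needs about $(nd/k)(t!)^{-\ell}$ columns, where $\ell\approx L$. The procedure is a variant of the spread approximation method of Kupavskii and Zakharov \cite{KZ}, which has its roots in the sunflower lemma.

Several bundles cannot have a large intersection, since the union of their patterns would then have been removed earlier. With our thresholds, this makes the normalized indicators of the bundles nearly orthonormal in the Hilbert--Schmidt sense.

\subsubsection{Sampling}
It follows that a typical column is close to the sum of the averages of its bundles plus a diffuse correction. The correction is small enough to be supplied by a typical sample. Only the bundle averages call for a rare event. A pattern of size $t$ needs $d/(\delta^2t)$ helpers, and each costs $O(t^2L)$ in the exponent. The sizes of the patterns in a column add up to $O(d)$, so the total cost is again $O(d^2L/\delta^2)$. In particular, no factor $\log d$ is lost.

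\subsection{Organization}
Section~\ref{sec:bundles} defines bundle systems and derives the approximate representation of columns. Section~\ref{sec:sampling} turns it into a test vector supported on the sample. Section~\ref{sec:extract} constructs bundle systems, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:asymp}. Section~\ref{sec:random} proves Corollary~\ref{cor:osi} and Theorem~\ref{thm:sharp}. Section~\ref{sec:open} lists what remains open.

\section{From matrices to bundles}\label{sec:bundles}

This section contains the linear algebra of the proof. In Sections~\ref{sec:bundles}--\ref{sec:extract} we assume that all columns of the $k\times n$ matrix $M$ have norm at most one, that $n\ge8k$, that $1/\delta\ge2$ and $d\ge1$ are integers, and that $r\in[1,k]$ is real. We let $\ell$ be the least even integer such that
\begin{equation}\label{eq:Q}
Q:=2^\ell\ge\frac{1000\,k}{\delta^5r}.
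\end{equation}
In particular $\ell\ge8$. We write $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms.

\begin{definition}[Bundle system]
A \emph{bundle system} for $M$ is a finite family of triples $(A_a,u_a,t_a)$, consisting of a set $A_a\subset[n]$, a vector $u_a\in\R^k$ and an integer weight $t_a\ge1$, with the following properties.
\begin{itemize}
\item[(B1)] For every $j\in[n]$, we have $\sum_{a:\,j\in A_a}t_a\le2d$ and $\sum_{a:\,j\in A_a}\|u_a\|_2^2\le1$.
\item[(B2)] $\|M-\sum_au_a\one_{A_a}^\top\|_\HS\le2\delta\sqrt n$.
\item[(B3)] For every $a$, we have $\max\big\{2d/\delta^2,\ Q^{-t_a^2}\,nd/k\big\}\le|A_a|\le nd/k$.
\item[(B4)] $\displaystyle\Sigma:=\sum_{a\ne b}\frac{|A_a\cap A_b|^2}{|A_a||A_b|}\le\delta^2r$, where the sum is over ordered pairs.
\end{itemize}
\end{definition}

Given a bundle system, define symmetric $n\times n$ matrices $K$ and $\widetilde K$ by
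\[
K_{ij}=\sum_{a:\ i,j\in A_a}\frac1{|A_a|},\qquad
\widetilde K_{ij}=\max_{a:\ i,j\in A_a}\frac1{|A_a|},
\]
with value $0$ if no bundle contains both indices. Exchanging the order of summation gives
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{i,j\in[n]}\ \sum_{\substack{a\ne b\\ i,j\in A_a\cap A_b}}\frac1{|A_a||A_b|}.
\end{equation}

\begin{prop}[Sparse part and diffuse part]\label{prop:repr}
If $M$ has a bundle system, then there is a symmetric $n\times n$ matrix $\Delta$ such that
\[
\|M(I-\widetilde K-\Delta)\|_\HS\le3\delta\sqrt n,\qquad
\|\Delta\|_\HS\le2\delta\sqrt r,\qquad
\|\Delta\|\le3d,\qquad
\max_j\|\Delta e_j\|_2^2\le\frac{8Q^{4d^2}k}{\delta^2n}.
\]
\end{prop}

\begin{proof}
Let $\Phi$ be the matrix with columns $\one_{A_a}/\sqrt{|A_a|}$. Then $K=\Phi\Phi^\top$ and $\|\Phi^\top\Phi-I\|_\HS^2=\Sigma$. Put
\[
h(\kappa)=\min\{1,\kappa/\delta^2\},\qquad P=h(K),\qquad \Delta=P-\widetilde K.
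\]

Write $\sum_au_a\one_{A_a}^\top=U\Phi^\top$, where $U$ has columns $\sqrt{|A_a|}\,u_a$. By (B1), $\|U\|_\HS^2\le n$. Moreover, $\|I-P\|\le1$ and $\|\Phi^\top(I-P)\|^2\le\sup_{\kappa\ge0}\kappa(1-h(\kappa))^2\le\delta^2$. With (B2), this gives the first estimate.

The nonzero eigenvalues of $K$ are those of $\Phi^\top\Phi$. Since $h(0)=0$ and $|h(\kappa)-\kappa|\le|1-\kappa|$, we get $\|P-K\|_\HS^2\le\Sigma$. Any numbers $z_1\ge z_2\ge\dots\ge0$ satisfy $(\sum_{b\ge2}z_b)^2\le\sum_{a\ne b}z_az_b$. Hence $\|K-\widetilde K\|_\HS^2\le\Sigma$ by \eqref{eq:Sigma}, and (B4) gives the second estimate.

The $j$-th row sum of $K$ is the number of bundles containing $j$, which is at most $2d$. Since $0\le\widetilde K_{ij}\le K_{ij}$, we get $\|\widetilde K\|\le2d$ and $\|\Delta\|\le3d$.

Finally, $\|Pe_j\|_2^2\le P_{jj}\le K_{jj}/\delta^2$, and $\|\widetilde Ke_j\|_2^2\le\sum_{a:\,j\in A_a}|A_a|\cdot|A_a|^{-2}=K_{jj}$. By (B1) and (B3), $K_{jj}\le2Q^{4d^2}k/n$. This gives the last estimate.
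\end{proof}

\section{The sampling theorem}\label{sec:sampling}

\subsection{Setup and proof roadmap}
Put $p=r/n$. Let $\Omega_1,\Omega_2,\Omega_3$ be independent random subsets of $[n]$, each containing every index independently with probability $p$.

\begin{theor}[Sampling theorem for bundle systems]\label{thm:sampling}
If $M$ has a bundle system, then
\[
\Prob\big(\smin(M_{\Omega_1\cup\Omega_2\cup\Omega_3})\le18\delta\big)\ge1-C\,Q^{64d^2/\delta^2}/r .
\]
\end{theor}

The test vector will be $e_j-f-g_j$. The root $j$ comes from $\Omega_1$. The vector $f$ is supported on $\Omega_2$ and stands in for $\widetilde Ke_j$. The vector $g_j$ is supported on $\Omega_3$ and stands in for $\Delta e_j$. Both are unbiased random sparsifications, as in Maurey's empirical method.

\subsection{The diffuse part}
Let $\Xi$ be the diagonal matrix with entries $p^{-1}\one\{i\in\Omega_3\}$, and set $g_j=\Xi\Delta e_j$. Call $j$ \emph{admissible} if
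\[
j\notin\Omega_3\qquad\text{and}\qquad\|M(e_j-\widetilde Ke_j-g_j)\|_2\le11\delta .
\]

\begin{lemma}[Many admissible roots]\label{lem:diffuse}
With probability at least $1-CQ^{6d^2}/r$, at least $n/2$ indices are admissible.
\end{lemma}

\begin{proof}
The variables $\xi_i=\Xi_{ii}-1$ are independent and centered, with $\Exp\xi_i^2\le p^{-1}$ and $\Exp\xi_i^4\le p^{-3}$. We have
\[
Y:=\|M(\Xi-I)\Delta\|_\HS^2=\sum_{i,j}\xi_i\xi_j\,(M^\top M)_{ij}(\Delta^2)_{ij},
\]
and $|(M^\top M)_{ij}|\le1$. Proposition~\ref{prop:repr} therefore gives $\Exp Y\le p^{-1}\|\Delta\|_\HS^2\le4\delta^2n$ and
\[
\Var Y\le\Big(p^{-3}\max_j\|\Delta e_j\|_2^2+2p^{-2}\|\Delta\|^2\Big)\|\Delta\|_\HS^2
\le\delta^4n^2\Big(\frac{32Q^{4d^2}k}{\delta^4r^2}+\frac{72d^2}{\delta^2r}\Big).
\]
By Chebyshev's inequality and \eqref{eq:Q}, $\Prob(Y>5\delta^2n)\le CQ^{6d^2}/r$. Also, $|\Omega_3|\le2r\le n/4$ with probability at least $1-1/r$. When both bounds hold,
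\[
\sum_j\|M(e_j-\widetilde Ke_j-g_j)\|_2^2\le(3+\sqrt5)^2\delta^2n\le28\delta^2n,
\]
so at most $n/4$ of the norms exceed $11\delta$.
\end{proof}

\subsection{The sparse part}
The following second moment computation is of the kind used by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} to prove the spread lemma.

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Fix a realization of $\Omega_3$ with at least $n/2$ admissible indices.

\emph{Step 1: define random witnesses.}
Let $\mathcal N(j)=\{i:\widetilde K_{ij}>0\}$. By (B1) and (B3), $|\mathcal N(j)|\le2d^2n/k$. For $i\in\mathcal N(j)$, fix a bundle $a$ attaining the maximum in the definition of $\widetilde K_{ij}$, and set
\[
t_{ij}=t_a,\qquad q_{ij}=\frac{2d}{\delta^2t_a|A_a|}.
\]
By (B3) and \eqref{eq:Q},
\begin{equation}\label{eq:q}
q_{ij}\le1,\qquad \frac{q_{ij}}p\le\frac{2k}{\delta^2r}\,Q^{t_{ij}^2}\le Q^{2t_{ij}^2}.
\end{equation}
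Choose $j\in[n]$ uniformly, and form $W\subset\mathcal N(j)$ by including each $i$ independently with probability $q_{ij}$. Let $\nu$ be the law of $(j,W)$, and put
\[
f=f(j,W)=\sum_{i\in W}\frac{\widetilde K_{ij}}{q_{ij}}\,e_i=\sum_{i\in W}\frac{\delta^2t_{ij}}{2d}\,e_i .
\]
The coordinates of $f$ lie in $[0,\delta^2]$. Given $j$, the mean of $f$ is $\widetilde Ke_j$, and (B1) yields
\begin{align*}
\Exp_W\|M(f-\widetilde Ke_j)\|_2^2&\le\sum_{i\in\mathcal N(j)}\frac{\widetilde K_{ij}^2}{q_{ij}}\le\sum_{a:\,j\in A_a}\frac{\delta^2t_a}{2d}\le\delta^2,\\
\Exp_W\sum_{i\in W}t_{ij}^2&\le\sum_{a:\,j\in A_a}\frac{2d\,t_a}{\delta^2}\le\frac{4d^2}{\delta^2}.
\end{align*}
Let $\beta=16d^2/\delta^2$. Let $\mathcal G$ be the set of pairs $(j,W)$ such that $j$ is admissible,
\[
\|M(f-\widetilde Ke_j)\|_2\le2\delta,\qquad\text{and}\qquad\sum_{i\in W}t_{ij}^2\le\beta .
\]
Markov's inequality gives $\nu(\mathcal G)\ge1/4$. Note that $|W|\le\beta$ for $(j,W)\in\mathcal G$.

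\emph{Step 2: capture a witness.}
Consider
\[
Z=\sum_{(j,W)\in\mathcal G}\nu(j,W)\,p^{-1-|W|}\,\one\{j\in\Omega_1,\ W\subset\Omega_2\}.
\]
Then $\Exp Z=\nu(\mathcal G)\ge1/4$, and
\[
\Var Z=\sum_{(j,W),(j',W')\in\mathcal G}\nu(j,W)\,\nu(j',W')\Big(p^{-\one\{j=j'\}-|W\cap W'|}-1\Big).
\]
Fix $(j',W')\in\mathcal G$ and $j\in[n]$. If a set $T$ equals $W\cap W'$ for some $(j,W)\in\mathcal G$, then \eqref{eq:q} gives
\[
p^{-|T|}\,\nu(W\supset T\mid j)=\prod_{i\in T}\frac{q_{ij}}p\le Q^{2\beta}.
\]
There are at most $2^\beta$ sets $T\subset W'$, so
\[
\sum_{W:\ (j,W)\in\mathcal G}\nu(W\mid j)\,p^{-|W\cap W'|}\le Q^{3\beta}.
\]
A term of the variance vanishes unless $j=j'$ or $j\in\bigcup_{i\in W'}\mathcal N(i)$. These two events have probabilities $1/n$ and at most $2d^2\beta/k$. Consequently,
\[
\Var Z\le Q^{3\beta}\Big(\frac1{pn}+\frac{2d^2\beta}k\Big)\le\frac{Q^{4\beta}}r,
\qquad\text{and so}\qquad\Prob(Z=0)\le\frac{16\,Q^{4\beta}}r .
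\]

\emph{Step 3: build the test vector.}
If $Z>0$, take $(j,W)\in\mathcal G$ with $j\in\Omega_1$ and $W\subset\Omega_2$. The vector $v=e_j-f-g_j$ is supported on $\Omega_1\cup\Omega_2\cup\Omega_3$ and satisfies $\|Mv\|_2\le13\delta$. Since $j\notin\Omega_3$, we have $v_j\ge1-\delta^2\ge3/4$. Thus $\|Mv\|_2\le18\delta\|v\|_2$. Adding the failure probability from Lemma~\ref{lem:diffuse} completes the proof.
\end{proof}

\section{Extracting bundles}\label{sec:extract}

In this section every column of $M$ has at most $d$ nonzero entries. We construct a bundle system first for an arbitrary such matrix, and then, under a weaker condition on $n/k$, for a matrix with few overlaps.

\subsection{Rounding}
Round each entry of $M$ toward zero to a multiple of $\delta/\sqrt d$. Each column moves by at most $\delta$. A \emph{token} is a pair $(i,z)$ with $i\in[k]$ and $z$ a nonzero multiple of $\delta/\sqrt d$. It represents the vector $ze_i$ and has \emph{weight} $\lceil\sqrt d\,|z|\rceil$. For each row and each $w\ge1$ there are $2/\delta$ tokens of weight $w$, and they satisfy $z^2\le w^2/d$.

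We view a rounded column as a set of tokens in distinct rows. For a column $x$, the weights $w$ of these tokens satisfy
\begin{equation}\label{eq:weights}
\sum w\le d+\sqrt d\,\|x\|_1\le2d,\qquad\sum w^2\le2d+2d\|x\|_2^2\le4d .
\end{equation}
A \emph{pattern} is a nonempty set of tokens, and its weight is the sum of their weights.

Both constructions below repeat the same move. We choose a pattern and a set $A_a$ of columns that still contain it, and delete the pattern from these columns. We let $u_a$ be the sum of the vectors of its tokens, and $t_a$ its weight. A pattern may be used more than once. The patterns deleted from one column are disjoint, so (B1) holds automatically.

\begin{lemma}[Leftover tokens]\label{lem:left}
Suppose that, at the end, every token of weight $w$ remains in at most $\delta^3nd/(4kw^4)$ columns. Then {\rm(B2)} holds.
\end{lemma}

\begin{proof}
The matrix of remaining tokens has squared Hilbert--Schmidt norm at most
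\[
k\sum_{w\ge1}\frac2\delta\cdot\frac{w^2}d\cdot\frac{\delta^3nd}{4kw^4}\le\delta^2n .
\]
The rounding error has Hilbert--Schmidt norm at most $\delta\sqrt n$.
\end{proof}

\subsection{Arbitrary overlaps}

\begin{prop}[Greedy extraction]\label{prop:greedy}
If $n/k\ge Q\,((2d)!)^\ell$, then $M$ has a bundle system.
\end{prop}

\begin{proof}
\emph{Step 1: the procedure.}
Let $N$ be the largest multiple of $((2d)!)^\ell$ not exceeding $\delta^3nd/(4k)$. The hypothesis gives $N\ge\delta^3nd/(8k)$. Set
\[
N_t=N/(t!)^\ell,\qquad t\ge1 .
\]
This is a positive integer for $t\le2d$. Call a pattern of weight $t$ \emph{popular} if it is currently contained in at least $N_t$ columns. While a popular pattern exists, choose one of largest weight $t$, and delete it from exactly $N_t$ columns.

At the end no single token is popular. Since $(w!)^\ell\ge w^4$, Lemma~\ref{lem:left} gives (B2). For $t\le2d$, we use \eqref{eq:Q}, the bound $t!\le2^{t^2-1}$ and the hypothesis to get
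\[
\frac{nd}k\ge N_t\ge\frac{\delta^3}8\,Q^{1-t^2}\,\frac{nd}k\ge Q^{-t^2}\frac{nd}k,
\qquad N_t\ge\frac{\delta^3dQ}8\ge\frac{2d}{\delta^2}.
\]
Thus (B3) holds. It remains to prove (B4).

\emph{Step 2: intersections of bundles.}
For $m\ge1$ and distinct indices $a_0,\dots,a_m$, we claim that
\begin{equation}\label{eq:spread}
|A_{a_0}\cap\dots\cap A_{a_m}|\le N_{t_{a_0}+\dots+t_{a_m}} .
\end{equation}
We may assume the intersection is nonempty. The corresponding patterns are then disjoint, so their union has weight $t_{a_0}+\dots+t_{a_m}$. Consider the moment just before the earliest of these bundles was created. Every column of the intersection still contained the union. The union is heavier than the pattern chosen at that moment, so it was not popular. This proves \eqref{eq:spread}.

\emph{Step 3: one bundle against all bundles of a given weight.}
Fix a bundle $a$ of weight $t$ and an integer $1\le s\le t$. Define the integers
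\[
R_m=(s!)^\ell(2m+2)^{\ell s/2},\qquad m\ge1 .
\]
The multinomial coefficient $((m+1)s)!/(s!)^{m+1}$ is at least $((m+1)!)^s$, as one sees by concatenating $s$ permutations of $m+1$ letters. Pairing the factors of $2\cdot3\cdots(m+1)$ from both ends gives $(m+1)!\ge(2m+2)^{m/2}$. Since $t\ge s$, it follows that
\begin{equation}\label{eq:ratio}
\frac{N_{t+ms}}{N_t}=\Big(\frac{t!}{(t+ms)!}\Big)^\ell\le\Big(\frac{s!}{((m+1)s)!}\Big)^\ell\le R_m^{-m}.
\end{equation}

Let $y_1\ge y_2\ge\cdots$ be the numbers $|A_a\cap A_b|/N_t$, over all $b\ne a$ of weight $s$, followed by zeros. By \eqref{eq:spread} and \eqref{eq:ratio}, $y_1\le1/R_1$.

Take any family of at most $R_m$ such bundles $b$, and let $z(j)$ be the number of them containing $j$. Every integer $z\ge0$ satisfies $z\le m-1+\binom zm$. By \eqref{eq:spread} and \eqref{eq:ratio}, the average of $\binom{z(j)}m$ over $j\in A_a$ is at most $\binom{R_m}mR_m^{-m}\le1$. Hence the average of $z(j)$ over $A_a$ is at most $m$, that is,
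\[
y_1+\dots+y_{R_m}\le m .
\]
So the terms $y_i$ with $R_m<i\le R_{m+1}$ are each at most $m/R_m$, and their sum is at most $m+1$. Since $\ell\ge8$, we have $R_m\ge R_1((m+1)/2)^4$. Therefore
\begin{equation}\label{eq:ysum}
\sum_iy_i^2\le\frac1{R_1}+\sum_{m\ge1}\frac{m(m+1)}{R_m}\le\frac{12}{R_1}=\frac{12}{(s!)^\ell Q^s}.
\end{equation}

\emph{Step 4: summation.}
By symmetry, $\Sigma$ is at most twice the sum over pairs with $t_b\le t_a$. Property (B1) gives $\sum_a|A_a|\le2dn$. Using \eqref{eq:ysum} and then \eqref{eq:Q},
\[
\Sigma\le2\sum_a\sum_{s\le t_a}\frac{N_{t_a}}{N_s}\cdot\frac{12}{(s!)^\ell Q^s}
\le\frac{24}N\sum_a|A_a|\sum_{s\ge1}Q^{-s}
\le\frac{96\,dn}{NQ}\le\frac{768\,k}{\delta^3Q}\le\delta^2r .\qedhere
\]
\end{proof}

\subsection{Few overlaps}

\begin{prop}[Single-token bundles]\label{prop:single}
If $k/n+\eta(M)\le2^{-15}\delta^8r/(d^2k)$, then $M$ has a bundle system.
\end{prop}

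\begin{proof}
By \eqref{eq:weights}, only tokens of weight $w\le2\sqrt d$ occur. Delete each of them from disjoint groups of $N'_w=\lfloor\delta^3nd/(4kw^4)\rfloor$ columns for as long as possible. The hypothesis gives
\[
N'_w\ge\frac{\delta^3nd}{8kw^4}\ge\frac{2d}{\delta^2}.
\]
Since $\delta^3/(8w^4)\ge Q^{-w^2}$, property (B3) holds. Lemma~\ref{lem:left} gives (B2).

A pair $(i,j)$ contributes to \eqref{eq:Sigma} only if $i=j$ or the two columns share at least two rows. By \eqref{eq:weights} we have $\sum w^4\le16d^2$ in every column, so $K_{jj}\le128dk/(\delta^3n)$. Each pair contributes at most $K_{jj}^2$. Hence
\[
\Sigma\le\Big(n+\frac{2\eta(M)n^2}k\Big)\Big(\frac{128\,dk}{\delta^3n}\Big)^2\le\delta^2r .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now pass from independent sampling to subsets of fixed size.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
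Let $M'$ consist of the $n'\ge n/2$ columns of $M$ that have at most $d$ nonzero entries and norm at most one. Note that $\eta(M')\le4\eta(M)$. Put
\[
p=\frac r{6n},\qquad r'=pn'\in\Big[\frac r{12},\frac r6\Big],\qquad\delta'=\frac1{\lceil18/\delta\rceil}\in\Big[\frac\delta{19},\frac\delta{18}\Big].
\]
If $c$ is small, then \eqref{eq:main} forces $r'\ge1$, and either of (a), (b) forces $n'\ge8k$. We apply Sections~\ref{sec:bundles}--\ref{sec:extract} to $M'$ with parameters $r'$ and $\delta'$. Since $L\ge\log2$, the corresponding $\ell$ is at most $CL$.

For small $c$, condition (a) implies the hypothesis of Proposition~\ref{prop:greedy}, and condition (b) implies that of Proposition~\ref{prop:single}. So $M'$ has a bundle system. Condition \eqref{eq:main} gives $Q^{64d^2/\delta'^2}\le\sqrt r$.

Let $\Omega'$ be the union of three independent subsets of $[n]$, each containing every index independently with probability $p$. Theorem~\ref{thm:sampling}, applied to their restrictions to the columns of $M'$, shows that $\smin(M_{\Omega'})\le18\delta'\le\delta$ with probability at least $1-C/\sqrt r$.

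By Chebyshev's inequality, $|\Omega'|\le r$ with probability at least $1-2/r$. In that case, add uniformly random indices to $\Omega'$ to obtain an $r$-element set $\Omega$. Otherwise, let $\Omega$ be an independent uniform $r$-element set. The law of $\Omega$ is invariant under permutations, hence uniform. Finally, $\smin(M_\Omega)\le\smin(M_{\Omega'})$ whenever $\Omega'\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymp}]
By Markov's inequality, after rescaling by a constant, at least half of the columns have norm at most one and at most $d=\lfloor4d_k\rfloor$ nonzero entries. Put $r=\lfloor\varepsilon k\rfloor$. In part (1), conditions \eqref{eq:main} and (a) hold for every fixed $\delta$ and all large $k$, which proves the claim.

For part (2), put $x=d_k^{-2}\log k$ and $\delta^2=C'\log(2+x)/x$, where $C'$ is a large constant depending on $\varepsilon$ and $\gamma$. If $\delta>1/2$, then $\varphi(d_k,k)$ is bounded below. It then suffices that $\Omega_k$ contains a column of norm at most one, which happens with probability at least $1-2^{-r}$. If $\delta\le1/2$, then $\delta=\sqrt{C'}\,\varphi(d_k,k)$ and $L\le C_\varepsilon\log(2+x)$. Hence
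\[
d\log(2d)\,L\le d^2L\le\frac{16C_\varepsilon}{C'}\,\delta^2\log k ,
\]
and both \eqref{eq:main} and (a) hold.
\end{proof}

\section{OSI and random sparse matrices}\label{sec:random}

\subsection{The sparsity lower bound}

\begin{proof}[Proof of Corollary~\ref{cor:osi}]
Since $\Exp\|S\|_\HS^2=n$, with probability at least $1/2$ the matrix $S$ has at most $4\zeta n$ nonzero entries and $\|S\|_\HS^2\le4n$. On this event, at least half of the columns of $M=S^\top/4$ have norm at most one and at most $d=\lfloor16\zeta\rfloor$ nonzero entries. Take $\delta=\sqrt\alpha/5$, so that $L\le CL'$.

Suppose that both inequalities in \eqref{eq:osi} fail, with a small enough constant. Then \eqref{eq:main} and (a) hold, and $r$ is large. By Theorem~\ref{thm:main}, an independent uniform $r$-element set $\Omega$ satisfies $\smin((S^\top)_\Omega)\le4\delta<\sqrt\alpha$ with probability greater than $1/10$. By Fubini's theorem the same is true of some fixed $\Omega$. The coordinate subspace $\R^\Omega$ then violates the OSI property. This proves \eqref{eq:osi}, and the next assertion follows from it.

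For the last assertion, suppose that $\zeta\le c'\sqrt{\log r}$, where $c'$ is small in terms of $\alpha$ and the bound on $k/r$. With probability at least $2/5$, the event above occurs and $k/n+\eta(M)\le2/\log r$. Then \eqref{eq:main} and (b) hold, and we reach the same contradiction.
\end{proof}

The rest of this section proves Theorem~\ref{thm:sharp}. Put $r=\lfloor\varepsilon k\rfloor$ and $A=\sqrt d\,X$. Let $G\subset[k]\times[r]$ be the support of $A$, viewed as a bipartite graph. In both models the columns are independent, the signs are independent of $G$, and
\begin{equation}\label{eq:neg}
\Prob(F\subset G)\le(d/k)^{|F|}\qquad\text{for every }F\subset[k]\times[r].
\end{equation}
Expanding $u^{|G\cap U|}=\sum_{F\subset G\cap U}(u-1)^{|F|}$ and using \eqref{eq:neg}, we obtain the Chernoff bound
\begin{equation}\label{eq:chernoff}
\Prob\big(|G\cap U|\ge u\mu\big)\le e^{-\mu(u\log u-u+1)}\qquad\text{for }U\subset[k]\times[r],\ \mu\ge|U|d/k,\ u\ge1 .
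\end{equation}

\subsection{Nonbacktracking estimates}
We use the method of Benaych-Georges, Bordenave and Knowles \cite{BBK}. The use of an imaginary spectral parameter to bound the smallest singular value follows Dumitriu and Zhu \cite{DZ}.

Let $Y$ be a submatrix of $A$. Let $H$ be the symmetric signed adjacency matrix of its bipartite graph, and $D$ the diagonal degree matrix. The nonbacktracking matrix $B$ is indexed by directed edges. It has $B_{(u,v),(v,w)}=H_{vw}$ for $w\ne u$, and all its other entries are zero. Write $\rho(Y)$ for its spectral radius.

\begin{lemma}[Singular values from the nonbacktracking matrix]\label{lem:ihara}
Let $\theta>\max\{1,\rho(Y)^2\}$.
\begin{enumerate}
\item If all row degrees of $Y$ are at most $d_1<\theta$ and all column degrees are at least $d_2$, then $\smin(Y)^2\ge(1-d_1/\theta)(d_2-1-\theta)$.
\item If all degrees are at most $\theta$, then $\|Y\|\le2\sqrt\theta$.
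\end{enumerate}
\end{lemma}

\begin{proof}
Put $T(\lambda)=(\lambda^2-1)I+D-\lambda H$. If $\lambda^2\ne1$ and $T(\lambda)x=0$ with $x\ne0$, then $y_{(u,v)}=\lambda x_v-H_{uv}x_u$ is a nonzero vector with $By=\lambda y$. This is one direction of the Ihara--Bass formula \cite[Lemma~4.1]{BBK}. Hence $T(\lambda)$ is invertible whenever $|\lambda|^2\ge\theta$.

For (1), take $\lambda=\mathrm i\sqrt{\theta'}$ with $\theta'\ge\theta$. The Schur complement of the row block in $-T(\lambda)$ is
\[
(\theta'+1)I-D_{\rm col}+\theta'\,Y^\top\big((\theta'+1)I-D_{\rm row}\big)^{-1}Y .
\]
This real symmetric matrix is invertible for all $\theta'\ge\theta$ and positive definite for large $\theta'$. By continuity it is positive definite at $\theta'=\theta$. Therefore $\frac\theta{\theta-d_1}Y^\top Y\succeq(d_2-1-\theta)I$.

For (2), the same continuity argument with real $\lambda$ shows that $T(\sqrt\theta)$ is positive definite. So $\|Y\|=\lambda_{\max}(H)\le2\sqrt\theta$.
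\end{proof}

\begin{lemma}[Nonbacktracking spectral radius]\label{lem:trace}
Suppose that $d\to\infty$, and that the row and column sets of $Y$ are determined by $G$. Then $\rho(Y)^2\le(1+o(1))\sqrt\varepsilon\,d$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Put $\lambda=\sqrt\varepsilon\,d$, $\omega=\min\{\lambda^{1/4},\log k\}$ and $m=\lceil\omega\log k\rceil$. We have $\rho(Y)^{2(m-1)}\le\|B^{m-1}\|_\HS^2$. The average of the right side over the signs is at most the number of closed walks $w_0,\dots,w_{2m}$ in $G$ that traverse each edge an even number of times and satisfy, for $0<i<2m$,
\[
w_{i-1}=w_{i+1}\iff i=m .
\]

Suppose that the graph traced by such a walk has $e\le m$ edges and $e+1-\chi$ vertices. Only $w_0$ and $w_m$ can have degree one, so $\sum_v(\deg v-2)_+\le2\chi$. Thus all degrees are at most $2\chi+2$, at most $6\chi$ edges meet a vertex of degree three or more, and at least $e/2-\chi$ vertices are columns.

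Label the vertices $0,1,\dots$ in order of first visit. The edges of first visit form a spanning tree. In it the parent of $x+1$ is $x$, unless the step following the first visit to $x$ is the turn at time $m$ or the first use of a non-tree edge. There are at most $\chi+1$ such exceptions and $\chi$ non-tree edges. So there are at most $(m+1)^{4\chi+2}$ labelled graphs with given $e$ and $\chi$.

Given the labelled graph, the walk has a choice only when it leaves a vertex of degree at least three. Since every edge is used at least twice, this happens at most $12\chi+2(m-e)$ times. By \eqref{eq:neg}, the expected number of copies of the labelled graph in $G$ is at most $2k^{1-\chi}d^e\varepsilon^{e/2-\chi}$. Altogether,
\[
\Exp\|B^{m-1}\|_\HS^2\le2k(m+1)^2\lambda^m\sum_{e=1}^m\sum_{\chi=0}^m
\Big(\frac{(m+1)^4(2m+2)^{12}}{\varepsilon k}\Big)^{\chi}\Big(\frac{(2\chi+2)^2}\lambda\Big)^{m-e}.
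\]

For large $k$, the first factor in each summand is at most $k^{-\chi/2}$. The second is at most one if $(2\chi+2)^2\le\lambda$. Otherwise $\chi$ is large and $\omega\le\sqrt{2\chi+2}$, so the second factor is at most $(2\chi+2)^{2m}\le k^{\chi/2}$. Thus the expectation is at most $k^2\lambda^m$. By Markov's inequality, with probability at least $1-1/k$ we have $\rho(Y)^2\le\lambda k^{4/(m-1)}=(1+o(1))\lambda$.
\end{proof}

\subsection{Overloaded rows}
The \emph{load} of a row is its degree in $G$. Fix $0<\tau\le(1-\sqrt\varepsilon)/8$. A row is \emph{heavy} if its load exceeds $(1+\tau)\varepsilon d$. A column is \emph{bad} if more than $\tau d$ of its rows are heavy. Put
\[
x=\frac{\log k}{d^2},\qquad\Lambda=C_0\Big(1+\frac x{\log(2+x)}\Big),
\]
where $C_0$ is a large universal constant. Then $\Lambda\le2C_0\,\varphi(d,k)^{-2}$. Part (1) of the next lemma is an estimate of the type that produces the scale $\sqrt{\log r}$ in \cite{BBGMSW}.

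\begin{lemma}[Bad columns are scattered]\label{lem:bad}
Assume that $d^3/\log k\to\infty$. Each of the following holds with probability $1-o(1)$.
\begin{enumerate}
\item If $d^2/\log k\to\infty$, there are no bad columns.
\item In every column, at most $\tau d$ rows contain a bad column other than that column.
\item In every column, at most $d/2$ rows have load greater than $\Lambda d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $c_1,c_2>0$ depend only on $\varepsilon$ and $\tau$. We condition on a few columns and apply \eqref{eq:chernoff} to the others.

(1) If a given column is bad, then some $h=\lceil\tau d\rceil$ of its rows receive total load at least $h(1+\tau/2)\varepsilon d$ from the other columns. This has probability at most $2^de^{-c_1hd}\le e^{-c_2d^2}$. Take a union bound over the columns.

(2) By the bound in (1), we may assume $d\le\log k$. With probability at least $1-d^6/k$, no two columns share three rows. Suppose this is so and that column $j$ violates (2). Then $j$ meets $q=\lfloor\tau\varepsilon d/4\rfloor$ other bad columns. Their supports contain at least $q\tau d-q(q-1)\ge q\tau d/2$ distinct heavy rows. Each of these rows receives load at least $(1+\tau/2)\varepsilon d$ from outside the $q+1$ columns in question. Two given columns meet with probability at most $d^2/k$. A union bound over $j$, its $q$ neighbors and the set of rows bounds the probability of this configuration by
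\[
r\,(rd^2/k)^q\,2^{qd}\,e^{-c_1qd^2}\le k\,e^{-c_2d^3}=o(1).
\]

(3) If a given column violates (3), then $h=\lceil d/2\rceil$ of its rows receive total load at least $h\Lambda d/2$ from the other columns. Apply \eqref{eq:chernoff} with $\mu=hd$ and $u=\Lambda/2$. The probability is at most $2^d\exp(-d^2\Lambda\log\Lambda/8)$. For large $C_0$ we have $\Lambda\ge\sqrt{2+x}$, and hence $\Lambda\log\Lambda\ge C_0(1+x)/4$. So this probability is at most $k^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The matrix $X$ has the law of a uniformly chosen $r$-column submatrix of a $k\times k^2$ matrix from the same model. The upper bound therefore follows from Corollary~\ref{cor:asymp}(2).

For the lower bound, let $J$ be the set of bad columns. Let $R$ be the set of rows that are not heavy and contain no bad column. Let $R'$ be the set of rows of load at most $\Lambda d$ that contain exactly one bad column. We work on the event, of probability $1-o(1)$, that Lemma~\ref{lem:bad} holds and that Lemma~\ref{lem:trace} holds for both $A_{R,J^c}$ and $A_{R',J^c}$.

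Every column outside $J$ has at least $(1-2\tau)d$ rows in $R$. Apply Lemma~\ref{lem:ihara}(1) to $A_{R,J^c}$ with $d_1=(1+\tau)\varepsilon d$ and $\theta=(1+\tau)\sqrt\varepsilon\,d$. Since $A_{R,J}=0$, every $v\in\R^r$ satisfies
\begin{equation}\label{eq:good}
\|Av\|_2^2\ge(1-\sqrt\varepsilon)(1-\sqrt\varepsilon-4\tau)\,d\,\|v_{J^c}\|_2^2 .
\end{equation}
If $d/\sqrt{\log k}\to\infty$, then $J$ is empty. Since $\tau$ can be arbitrarily small, this proves the last assertion of the theorem.

In general, every column in $J$ has at least $d/2-\tau d\ge d/4$ rows in $R'$, and these sets of rows are disjoint. Also, $\|A_{R',J^c}\|\le2\sqrt{\Lambda d}$ by Lemma~\ref{lem:ihara}(2). Therefore
\[
\tfrac12\sqrt d\,\|v_J\|_2\le\|A_{R',J}v_J\|_2\le\|Av\|_2+2\sqrt{\Lambda d}\,\|v_{J^c}\|_2 .
\]
Combining this with \eqref{eq:good} for $\tau=(1-\sqrt\varepsilon)/8$ gives $\sqrt d\,\|v\|_2\le C_\varepsilon\sqrt\Lambda\,\|Av\|_2$. Hence $\smin(X)\ge c_\varepsilon\varphi(d,k)$.
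\end{proof}

\section{Open problems}\label{sec:open}

For arbitrary supports and fixed $\delta$ and $r/k$, Theorem~\ref{thm:main} needs $n/k\ge d^{C'd}$ for a constant $C'$. This is harmless when $d$ is bounded or $n\ge k^{1+\gamma}$, but we do not know how much of it is necessary.

\begin{problem}[Small aspect ratio]
Does Corollary~\ref{cor:asymp}(1) remain true when $n_k/k$ is only assumed to grow faster than every power of $2d_k$?
\end{problem}

Theorem~\ref{thm:sharp} leaves out the sparsest matrices, for which test vectors built on deeper trees may do better than ours.

\begin{problem}[Very sparse matrices]
For $d=O((\log k)^{1/3})$ and $n\ge k^{1+\gamma}$, determine the best upper bound in Corollary~\ref{cor:asymp}(2).
\end{problem}

\end{document}
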